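\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\dd}{\mathrm{d}}

\title{Selfdual $\beta$-Surface Foliations, Projective Surfaces,\\ and the Jacobi Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I give an elementary proof of Calderbank's theorem that the selfdual $\beta$-surface foliations of a complex selfdual conformal $4$-manifold correspond to certain foliations of its twistor space by curves, and that the two leaf spaces are a projective surface and its minitwistor space. Both directions of the correspondence follow from one formula for a Lie bracket, together with the Jacobi identity. The assertion about leaf spaces is a dimension count in a contact $3$-manifold. No deformation theory, Penrose--Ward transform or divisors are needed.
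\end{abstract}

\section{Introduction}

In~\cite{Cal}, D.~Calderbank determined when a foliation of a selfdual conformal $4$-manifold $M$ by selfdual null surfaces (\emph{$\beta$-surfaces}) comes from a foliation of the twistor space $Z$ by curves. The criterion is that a natural connection attached to the foliation should have selfdual curvature. When it holds, the space $N$ of leaves in $M$ is a projective surface, and the space $Y$ of curves in $Z$ is the space of its geodesics. This extends a theorem of M.~Dunajski and S.~West~\cite{DW}, in which the foliation is supplied by a null conformal vector field.

The proof in~\cite{Cal} calls on a good deal of twistor theory. The $\beta$-surfaces are obtained as Kodaira moduli spaces. The Penrose--Ward transform is applied once in each direction, along with the twistor interpretation of the twistor equation. The two leaf spaces are then compared by studying how certain divisors in $Z$ intersect, and the projective structure comes from the theorem of C.~LeBrun~\cite{LeB} and N.~Hitchin~\cite{Hit} on rational curves with normal bundle $\cO(1)$. Another route to the projective structure was found by F.~Nakata~\cite{Nak}. He computes with the connection coefficients of an adapted null tetrad, characterizes the relevant foliations by an auxiliary curvature condition, and shows separately that this condition is equivalent to Calderbank's.

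The aim of this paper is to prove the whole theorem directly from the integrability theorem of R.~Penrose~\cite{Pen} by which $Z$ is defined. On the correspondence space, a foliation of $Z$ by curves becomes an integrable rank three distribution. For a given $\beta$-plane distribution, the candidates depend on a single function. The integrability condition splits into two parts: one determines this function, and the other says that the connection is flat along $\alpha$-surfaces. Existence, uniqueness and the converse are thus obtained together. The rank three distribution then descends to $\PP(TN)$, simply because a contact $3$-manifold has no integral surfaces.

Several ingredients are due to others. Lemma~\ref{lem} is a form of the classical description of tangent vectors to $Z$ as local twistors along an $\alpha$-surface (see~\cite{BE,PR} for this theory). That description is invoked without proof in~\cite{Cal}; here it is proved in a few lines, with no curvature computation. The use of vector fields preserving the Lax distribution follows~\cite[Proposition~1]{DW}. The distribution found below is the one generated by the lift written down in~\cite[Section~3]{Cal}, where its invariance is left to the reader, and Calderbank also notes that the twistor equation gives a second proof of the integrability of the $\beta$-planes. Reading off the geodesic spray from a Lax vector field is common to~\cite{Cal,DW,Nak}. My contribution is the short argument which deduces the full theorem from these ideas alone.

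\section{Vector fields on the correspondence space}

Let $M$ be a complex selfdual conformal $4$-manifold, oriented as in~\cite{Cal}. All objects are holomorphic. As in~\cite{Cal}, I work near a point of $M$ and near the whole of its twistor line; the meaning of local leaf spaces in this setting is recalled in the appendix.

Fix a metric in the conformal class and write $TM=S\otimes S'$, where $S$ and $S'$ are the rank two spinor bundles. The Levi-Civita connection $D$ is induced by connections on $S$ and $S'$ which preserve symplectic forms $\ip{\cdot,\cdot}$. The \emph{$\alpha$-planes} at $x$ are the subspaces $S_x\otimes\pi$ with $0\neq\pi\in S'_x$, and the \emph{$\beta$-planes} are the subspaces $\ell\otimes S'_x$ with $0\neq\ell\in S_x$. The bivectors of $\alpha$-planes span the antiselfdual bivectors, so a $2$-form is selfdual if and only if it vanishes on every $\alpha$-plane.

The \emph{correspondence space} is the bundle $p\colon F=\PP(S')\to M$. It carries the rank two \emph{Lax distribution} $\cH$, whose value at $[\pi]$ is the horizontal lift of $S\otimes\pi$. The only result I need from twistor theory is the following theorem of Penrose~\cite{Pen} (see also~\cite[Theorem~1]{DW2}, where the orientation is reversed): \emph{if $M$ is selfdual, then the distribution on $S'\setminus 0$ whose value at $\pi$ is the horizontal lift of $S\otimes\pi$ is integrable.}

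In particular $\cH$ is integrable. Its local leaf space $q\colon F\to Z$ is the \emph{twistor space}, and $\hat x=q(p^{-1}(x))$ is the \emph{twistor line} of $x\in M$. If $\cO(-1)\subset p^*S'$ denotes the tautological bundle, then the normal bundle of $\hat x$ is
\[
T_xM/\bigl(S_x\otimes\cO(-1)\bigr)\cong S_x\otimes\cO(1).
\]
Penrose's theorem also provides, near each point of $F$, a nonvanishing section $\pi$ of $\cO(-1)$ with $D_X\pi=0$ for all $X\in\cH$: choose $\pi$ on a transversal and extend it along the leaves. (I write $D$ for the pullback connections too.) Given such a section, define for $W\in TF$
\[
\theta(W)=\ip{\pi,p_*W}\in S,\qquad \tau(W)=\ip{\pi,D_W\pi}\in\mathbb{C},
\]
where the first contraction is on the factor $S'$. Thus $\theta(W)$ represents the component of $q_*W$ normal to the twistor line. It vanishes exactly when $p_*W\in S\otimes\pi$, while $\tau(W)$ vanishes exactly when $W$ is horizontal. Hence
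\[
(\theta,\tau)\colon\ TF/\cH\to p^*S\oplus\mathbb{C}
\]
is an isomorphism.

For a section $s$ of $p^*S$, let $X_s$ be the section of $\cH$ with $p_*X_s=s\otimes\pi$. Call a vector field $W$ \emph{projectable} if $[X_s,W]$ lies in $\cH$ for all $s$, i.e., if $W$ is locally a lift of a vector field on $Z$.

\begin{lem}\label{lem}
A local vector field $W$ on $F$ is projectable if and only if $D_{X_s}(\theta(W))=\tau(W)s$ for all~$s$.
\end{lem}

\begin{proof}
Since $D$ is torsion-free, any vector field $V$ on $F$ satisfies $p_*[X_s,V]=D_{X_s}(p_*V)-D_V(s\otimes\pi)$. Contracting with $\pi$, and using $D_{X_s}\pi=0$ and $\ip{\pi,\pi}=0$, gives
\begin{equation}\label{bracket}
\theta([X_s,V])=D_{X_s}(\theta(V))-\tau(V)s.
\end{equation}
The stated equation therefore means that $\theta([X_s,W])=0$ for all $s$, which is certainly true if $W$ is projectable. Conversely, suppose it holds. Since $[X_s,X_t]$ is a section of $\cH$, the Jacobi identity and~\eqref{bracket} yield
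\begin{align*}
0=\theta\bigl([[X_s,X_t],W]\bigr)
&=\theta\bigl([X_s,[X_t,W]]\bigr)-\theta\bigl([X_t,[X_s,W]]\bigr)\\
&=\tau([X_s,W])\,t-\tau([X_t,W])\,s.
\end{align*}
Taking $s,t$ to be a frame shows that $\tau$ also vanishes on $[X_s,W]$ and $[X_t,W]$. Hence these brackets lie in $\cH$, and $W$ is projectable.
\end{proof}

\section{The correspondence between foliations}

A $\beta$-plane distribution has the form $L\otimes S'$ for a line subbundle $L\subset S$. Let $\ell$ be a nonvanishing section of $L$. For any frame $\pi_0,\pi_1$ of $S'$,
\[
[\ell\otimes\pi_0,\ell\otimes\pi_1]\equiv
(D_{\ell\otimes\pi_0}\ell)\otimes\pi_1-(D_{\ell\otimes\pi_1}\ell)\otimes\pi_0
\mod L\otimes S'.
\]
So $L$ defines a $\beta$-surface foliation if and only if, for every $\pi\in S'$, the endomorphism $s\mapsto D_{s\otimes\pi}\ell$ of $S$ preserves $L$. Now the following is clear from the induced action on the line $S/L$:
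\begin{itemize}
\item[$(*)$] \emph{an endomorphism of $S$ preserves $L$ if and only if it is the sum of a map into $L$ and a multiple of the identity, and the two summands are then unique.}
\end{itemize}
Hence $L$ defines a foliation if and only if there are a $1$-form $\gamma$ and a section $\delta$ of $(S')^*$, necessarily unique, such that
\begin{equation}\label{twistor}
D_{s\otimes\pi}\ell=\gamma(s\otimes\pi)\,\ell+\delta(\pi)\,s
\qquad\text{for all } s\in S,\ \pi\in S'.
\end{equation}
In indices, this says that $D_{A'(A}\ell_{B)}=\gamma_{A'(A}\ell_{B)}$. Thus $\nabla\ell=\gamma\otimes\ell$ defines the unique connection on $L$ for which the inclusion $L\hookrightarrow S$ solves the coupled twistor equation.

\begin{defn}[\cite{Cal}]
The connection $\nabla$ is the \emph{canonical connection} of the $\beta$-surface foliation. The foliation is \emph{selfdual} when the curvature $\dd\gamma$ is a selfdual $2$-form.
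\end{defn}

Recall that a \emph{projective surface} is a surface with a class of torsion-free connections sharing the same unparameterized geodesics. A \emph{minitwistor space} is a complex surface containing rational curves with normal bundle $\cO(1)$, its \emph{minitwistor lines}. The two \emph{correspond} when the latter is the space of geodesics of the former, each minitwistor line consisting of the geodesics through a point. I can now state~\cite[Theorem~2.2]{Cal}.

\begin{thm}[Calderbank]\label{main}
For a complex selfdual conformal $4$-manifold $M$ and its twistor space $Z$, the following objects are locally in natural bijection:
\begin{enumerate}\itemsep=0pt
\item[$(i)$] selfdual $\beta$-surface foliations of $M$;
\item[$(ii)$] foliations of $Z$ by curves, transverse $($i.e., nowhere tangent$)$ to the twistor lines, for which each twistor line has normal bundle $\cO(1)$ in the surface swept out by the curves meeting it.
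\end{enumerate}
For corresponding foliations, the local leaf space $Y$ of $(ii)$ is a minitwistor space, and its projective surface is the local leaf space $N$ of $(i)$.
\end{thm}

\begin{proof}
\emph{The condition on normal bundles.}
By the Frobenius theorem, a foliation of $Z$ by curves, with tangent bundle $E$, is the same thing as an integrable rank three distribution $\cK=q_*^{-1}(E)$ on $F$ containing $\cH$. It is transverse to the twistor lines precisely when $\theta(\cK)$ is a line subbundle of $p^*S$. In that case, the normal bundle of $\hat x$ in the swept out surface is the image $\theta(\cK)\otimes\cO(1)$ of $E$ in $S_x\otimes\cO(1)$. This is isomorphic to $\cO(1)$ if and only if $\theta(\cK)$ is spanned along $\hat x$ by a holomorphic map $\hat x\to S_x$, that is, by a constant. So the foliations in $(ii)$ are given by the integrable rank three distributions $\cK$ with
\begin{equation}\label{over}
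\cH\subset\cK\qquad\text{and}\qquad\theta(\cK)=p^*L
\end{equation}
for some line subbundle $L\subset S$.

\smallskip
\emph{The bijection.}
Fix any line subbundle $L\subset S$, spanned by $\ell$. I claim that~\eqref{over} has an integrable solution if and only if $L$ defines a selfdual $\beta$-surface foliation, and that this solution is unique. Then $\cK\mapsto L$ is the required bijection.

Locally on $F$, the rank three distributions satisfying~\eqref{over} are parameterized by functions $h$, with $\cK/\cH$ spanned by $(\theta,\tau)=(\ell,h)$. Such a $\cK$ is integrable if and only if $\cK/\cH$ is locally spanned by a projectable vector field, i.e., if and only if $e^{-u}(\ell,h)$ is projectable for some local function $u$. By Lemma~\ref{lem}, the condition on $u$ and $h$ is
\[
D_{s\otimes\pi}\ell=\dd u(X_s)\,\ell+h\,s\qquad\text{for all } s.
\]
By $(*)$, this can be solved near every point of $F$ only if $L$ defines a $\beta$-surface foliation. In that case, comparison with~\eqref{twistor} shows that it is equivalent to
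\[
\dd u|_{\cH}=(p^*\gamma)|_{\cH},\qquad h=\delta(\pi).
\]
By the Poincar\'e lemma along the leaves of $\cH$, the first equation is everywhere locally solvable if and only if $\dd\gamma$ vanishes on all $\alpha$-planes, i.e., is selfdual. The second equation determines $\cK$ uniquely. In particular, the local solutions $\cK$ agree on overlaps and define a distribution on all of $F$. This proves the claim.

\smallskip
\emph{The leaf spaces.}
Let $L$ and $\cK$ correspond, and let $\rho\colon M\to N$ be the projection. Since $\rho^*TN=(S/L)\otimes S'$, the formula $\Pi([\pi])=\rho_*(S\otimes\pi)$ defines a submersion $\Pi\colon F\to\PP(TN)$ which maps each fibre $\PP(S'_x)$ isomorphically onto $\PP(T_{\rho(x)}N)$.

The $3$-manifold $\PP(TN)$ has a contact distribution, consisting at $[v]$ of the vectors which project to multiples of $v$. If $(x_0,x_1)$ are coordinates on $N$ and $v=\partial_{x_0}+\lambda\partial_{x_1}$, it is the kernel of $\eta=\dd x_1-\lambda\,\dd x_0$. By~\eqref{over}, $p_*\cK\subset L\otimes S'+S\otimes\pi$, and so $\Pi^*\eta$ vanishes on $\cK$. As $\cK$ is integrable, $\Pi^*\dd\eta$ vanishes on $\cK$ too. But $\dd\eta$ is nondegenerate on the plane $\ker\eta$, so $\Pi_*$ has rank at most one on $\cK$. Since $\cK$ has rank three and $\ker\Pi_*$ has rank two, it follows that $\ker\Pi_*\subset\cK$. Hence, by the Frobenius theorem again, $\cK=\Pi_*^{-1}(\cG)$ for a line field $\cG$ on $\PP(TN)$, and
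\begin{equation}\label{quotients}
Y=Z/E=F/\cK=\PP(TN)/\cG.
\end{equation}

It remains to recognize $\cG$. Complete $\ell$ to a frame $\ell,m$ of $S$, and define a frame of $S'$ by $\rho_*(m\otimes\pi_j)=\partial_{x_j}$. Write $D\pi_j=\sum_i\omega^i_j\,\pi_i$. A vector at $[\pi_0+\lambda\pi_1]\in F$ is horizontal when it satisfies $\dd\lambda=-\omega^1_0+\lambda(\omega^0_0-\omega^1_1)+\lambda^2\omega^0_1$. The horizontal lift of $m\otimes(\pi_0+\lambda\pi_1)$, which belongs to $\cH\subset\cK$, is therefore mapped by $\Pi_*$ to a vector
\[
\partial_{x_0}+\lambda\partial_{x_1}+\bigl(a_0+a_1\lambda+a_2\lambda^2+a_3\lambda^3\bigr)\partial_\lambda,
\]
where the $a_j$ are functions on $M$. This is the unique vector in $\cG$ on which $\dd x_0=1$, so the $a_j$ are in fact functions on $N$. Thus $\cG$ is the geodesic line field of the torsion-free connection on $N$ with Christoffel symbols
\[
\Gamma^1_{00}=-a_0,\qquad\Gamma^0_{00}=a_1,\qquad\Gamma^1_{11}=-a_2,\qquad
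\Gamma^0_{11}=a_3,\qquad\Gamma^0_{01}=\Gamma^1_{01}=0
\]
(the two line fields agree at $\lambda=\infty$ by continuity). So $N$ is a projective surface and, by~\eqref{quotients}, $Y$ is its space of geodesics. Finally, the curve $\hat n\subset Y$ of geodesics through $n=\rho(x)$ is the image of $\hat x$. Its normal bundle is the quotient of $S_x\otimes\cO(1)$ by the image of $E$, namely $(S_x/L_x)\otimes\cO(1)\cong\cO(1)$. Hence $Y$ is a minitwistor space corresponding to $N$.
\end{proof}

\begin{rem}
Holomorphicity was needed only to discuss normal bundles. The rest of the argument applies unchanged, with real spinors, to a smooth selfdual conformal structure of signature $(2,2)$. It shows that if a $\beta$-surface foliation is selfdual, then $\Pi_*\cH$ is the geodesic line field $\cG$ of a projective structure on $N$. Conversely, if $\Pi_*\cH$ is such a line field, then $\cK=\Pi_*^{-1}(\cG)=\cH+\ker\Pi_*$ is integrable and satisfies~\eqref{over}, so the foliation is selfdual. This recovers the criterion in the smooth category, which is treated separately in~\cite[Section~3]{Cal} and~\cite[Section~5 and Appendix~1]{Nak}.
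\end{rem}

\appendix
\section{Local leaf spaces and minitwistor lines}

This appendix records two routine points about the terms used in Theorem~\ref{main}. Neither involves selfduality.

\subsection*{Leaf spaces}

Let $C$ be a compact nonsingular complex curve which is nowhere tangent to a holomorphic foliation. Choose a smooth submanifold $T\supset C$ whose tangent spaces are complementary to the leaves. After shrinking $T$, the leafwise exponential map of a Riemannian metric identifies a neighbourhood of $C$ with a bundle of balls over $T$, each ball being open in a leaf. The holomorphic first integrals of the foliation give $T$ a complex structure, for which the projection is a holomorphic submersion with connected fibres. It embeds $C$, and hence all nearby curves. This is the \emph{local leaf space}.

Any other holomorphic submersion which defines the foliation and is injective on $C$ factors through a local biholomorphism on $T$. The latter is injective on $C$, hence near $C$. So the germ of the leaf space along $C$ is unique, and quotients may be taken in stages, as in~\eqref{quotients}. In the text, $C$ is a fibre $p^{-1}(x)$ or its image. Since $p$ is proper, every neighbourhood of this fibre contains $p^{-1}(U)$ for some neighbourhood $U$ of $x$.

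\subsection*{Minitwistor lines}

The projective surface of a minitwistor space $Y$ can also be described as the moduli space of its minitwistor lines~\cite{Hit,LeB}. No deformation theory is needed to see that this agrees with the description used above. Suppose that $Y$ is the space of geodesics of $N$. Take two distinct geodesics through $n\in N$, with tangent vectors $v_1,v_2$, and small discs $\Delta_1,\Delta_2\subset Y$ crossing $\hat n$ transversely at the corresponding points. The normal space to $\hat n$ at the $j$th point is $T_nN/\mathbb{C}v_j$. The derivative at $n$ of the map $n'\mapsto(\hat n'\cap\Delta_1,\hat n'\cap\Delta_2)$ is thus the isomorphism
\[
T_nN\to T_nN/\mathbb{C}v_1\oplus T_nN/\mathbb{C}v_2.
\]
Any small deformation of $\hat n$ therefore crosses both discs at the same points as $\hat n'$, for a unique $n'$ near $n$. The two curves have intersection number one and share two points, so they coincide.

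\end{document}
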